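# Choice is Π₁-conservative over intuitionistic set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add to IZF relativized dependent choice, the presentation axiom, and Aczel's axiom of choice for all ΠΣWI-sets. We prove that every Π₁ sentence of set theory provable in the resulting theory is provable in IZF. This is an intuitionistic counterpart of the Lévy–Shoenfield theorem for ZFC over ZF. In particular, unrestricted countable and dependent choice have no new arithmetical consequences. The result fails for negations of Π₁ sentences.

## 1. Results

IZF has intuitionistic logic and the axioms of Extensionality, Pairing, Union, Infinity, Powerset, ∈-Induction, Separation and Collection.

A set $X$ is a *base* if every relation with domain $X$ contains a function with domain $X$. By Collection, this gives choice over $X$ for arbitrary formulas.

For a function $F$ with domain $X$, let $\Pi(X,F)$ be its cartesian product and $\Sigma(X,F)$ its disjoint union. Let $\mathrm W(X,F)$ be the least set $W$ containing $\langle x,f\rangle$ whenever $x\in X$ and $f:F(x)\to W$. Put $\mathrm I(x,y)=\{0: x=y\}$. The *ΠΣWI-sets* form the least class $\mathcal C$ that contains $\omega$ and its elements, and contains $\Pi(X,F)$, $\Sigma(X,F)$, $\mathrm W(X,F)$ and $\mathrm I(x,y)$ whenever $X\in\mathcal C$, $F:X\to\mathcal C$ and $x,y\in X$.

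The following choice principles are validated by Aczel's type-theoretic interpretation of constructive set theory [1].

- **RDC.** If $\forall x(\psi(x)\to\exists y(\psi(y)\wedge\varphi(x,y)))$ and $\psi(x_0)$, then there is a function $f$ on $\omega$ with $f(0)=x_0$ and $\forall n\,\varphi(f(n),f(n+1))$.
- **PAx.** Every set is the image of a base.
- **ΠΣWI-AC.** Every ΠΣWI-set is a base.

Each implies countable choice, $\mathrm{AC}_\omega$. Put
$$T=\mathrm{IZF}+\mathrm{RDC}+\mathrm{PAx}+\Pi\Sigma\mathrm{WI}\text{-}\mathrm{AC}.$$
This theory also proves the regular extension axiom REA (see §8).

### Previous results

Goodman [14] proved that choice in all finite types is conservative over Heyting arithmetic. Beeson [3] recast the proof as realizability followed by forcing. Friedman and Ščedrov [12] proved that countable and dependent choice *in finite types* are arithmetically conservative over IZF. Gordeev [15] treated finite-type choice over CZF; see also Chen [5].

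The strongest result I know for IZF is Frittaion's [13, Theorem 5.2]. It gives arithmetical conservativity, with parameters in $\omega^\omega$, for choice and dependent choice in which *both the domain and the chosen objects* are confined to ΠΣI-sets. With REA on both sides, ΠΣWI-sets are allowed. The unrestricted principles $\mathrm{AC}_\omega$, RDC and PAx occur in that theorem only when they are already in the base theory.

For the unrestricted principles, $\Pi^0_2$-conservativity follows from $T\subseteq\mathrm{ZFC}$ and Friedman's theorem [11]. Realizability preserves $\mathrm{AC}_\omega$, RDC and PAx when they hold in the background [8]. In higher-order logic, countable and dependent choice are admissible as rules [9].

### New results

A *Π₁ sentence* has the form $\forall\vec x\,\varphi(\vec x)$ with $\varphi$ bounded.

**Theorem A.** *Every Π₁ sentence provable in $T$ is provable in IZF.*

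Up to equivalence in IZF, the Π₁ sentences include:

- all arithmetical sentences;
- all sentences $\forall X\subseteq\omega\,\varphi(X)$ with $\varphi$ arithmetical, where $X$ need not be decidable, and hence arithmetical statements about arbitrary Dedekind reals;
- all first-order assertions about arbitrary set-sized structures, even with a sort for $\omega$ and with well-foundedness hypotheses.

To my knowledge, even the special case of $\mathrm{AC}_\omega$ and arithmetical sentences is new.

The method also reaches higher types. Interpret the finite types by $X_0=\omega$ and $X_{\sigma\to\tau}=X_\tau^{X_\sigma}$. Terms are built from typed variables, zero, successor and application. A formula is *∃-free* if it is built from numerical equations by $\wedge$, $\to$ and typed $\forall$.

**Theorem B.** *If $T$ proves a sentence $\forall x^\sigma\exists y^\tau\varphi(x,y)$ with $\varphi$ ∃-free, then IZF proves $\exists F^{\sigma\to\tau}\forall x^\sigma\varphi(x,F(x))$.*

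Theorem A is sharp in the following sense.

**Proposition C.** *If ZF is consistent, some Π₁ sentence is refutable in $\mathrm{IZF}+\mathrm{AC}_\omega$ but not in IZF.*

The proofs use Powerset and full Separation. I make no claim about CZF.

### Method

We build a realizability model in ZFC, where choice is available. From a proof in $T$ we extract a program, operating on sets, that can halt only if the conclusion is true. ZFC proves that this program is *safe* in every structure obeying certain Horn laws. A Boolean-valued argument converts this into an IZF proof that the program halts in the actual universe.

A safe program need not halt in those other structures, so realizers must be allowed to fail. Lemma 7 is what makes choice survive such failures.

## 2. Standard facts

A relation is *well-founded* if it satisfies induction for subsets. In IZF this gives induction and recursion for all formulas. We use the following facts.

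**(F1)** (Grayson [16].) Provably in IZF, each theorem of IZF has value 1 in the Heyting-valued universe $V^H$, for every complete Heyting algebra $H$. Quantifiers over $\omega$ are evaluated as meets and joins over $\omega$. Every map $\omega^k\to H$ is the truth-value function of a $k$-ary relation on $\omega$ in $V^H$. If $H$ is Boolean, excluded middle has value 1, and hence so does each theorem of ZF.

**(F2)** (Shoenfield [22].) Every $\Pi^1_2$ sentence provable in ZFC is provable in ZF.

**(F3)** IZF admits inductive definitions of classes, with the corresponding induction principles [2]. It proves that $\mathrm W(X,F)$ exists as a set. This follows by Replacement from the existence of W-types in toposes with natural numbers [19].

## 3. Reduction to structures with Skolem functions

A *structure* will mean an inhabited set $D$ with finitely many relations, including a distinguished **well-founded** binary relation $R$. First-order formulas about structures have no built-in equality, and $\neg B$ means $B\to\bot$. Among the subformulas of a sentence we always count $P(x_1,\dots,x_k)$ for each relation symbol $P$.

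A structure is *θ-Skolemized* if it comes with a partial function $g_B$ for each existential or disjunctive subformula $B(\vec x)$ of $\theta$, such that whenever $B(\vec a)$ holds, $g_B(\vec a)$ is defined and:

- if $B$ is $\exists y\,C$, then $C(\vec a,g_B(\vec a))$ holds;
- if $B$ is $C_0\vee C_1$, then $g_B(\vec a)\in\{0,1\}$ and $C_{g_B(\vec a)}(\vec a)$ holds.

The next lemma combines Goodman's forcing [3, 14] with a generic enumeration, as in [17].

**Lemma 1.** *If IZF proves that $\theta$ holds in every θ-Skolemized structure with domain $\omega$, then IZF proves that $\theta$ holds in every structure.*

*Proof.* Work in IZF and fix a structure $M$ with domain $D$. An *instance* is a subformula of $\theta$ with natural numbers assigned to its free variables. A finite sequence $\rho$ in $D$ *covers* an instance $B$ if these numbers are below the length $|\rho|$. In that case $B[\rho]$ means that $B$ holds in $M$ when each $n$ is read as $\rho(n)$.

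A *condition* is a pair $p=(\rho_p,\gamma_p)$. Here $\rho_p$ is a finite sequence in $D$, and $\gamma_p$ is a finite list of pairs $(B,m)$ with distinct first entries. Each listed $B$ is a covered instance, and either

- $B$ is $\exists y\,C(y)$, $m<|\rho_p|$ and $C(m)[\rho_p]$, or
- $B$ is $C_0\vee C_1$, $m<2$ and $C_m[\rho_p]$.

Write $q\le p$ if both components of $q$ extend those of $p$. The *closure* of a downward closed set $U$ is $\{p:\forall q\le p\,\exists r\le q\ r\in U\}$. The closed downward closed sets form a complete Heyting algebra $H$. Meets are intersections, joins are closures of unions, and
$$U\Rightarrow U'=\{p:\forall q\le p\,(q\in U\to q\in U')\}.$$
Since $D$ is inhabited, the conditions covering any given instance are dense.

Define relations $M'$ on $\omega$ in $V^H$ by giving an atomic instance $B$ the closure of $\{p:\rho_p\text{ covers }B\text{ and }B[\rho_p]\}$ as its value. Whenever $\rho_p$ covers $B$,
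$$p\in[\![M'\models B]\!]\iff B[\rho_p].\tag{1}$$
This follows by induction on $B$. The atomic and propositional cases hold because extending $p$ does not change $B[\rho_p]$. The quantifier cases use two further facts: any condition can be extended to assign a value to a given number, and any condition can be extended to assign a given $a\in D$ to a new number.

Give $g_B(\vec n)=m$ the closure of $\{p:(B(\vec n),m)\text{ occurs in }\gamma_p\}$ as its value. This defines a partial function, and its values are correct by (1). Suppose $B(\vec n)[\rho_p]$ holds. It is decidable whether a given $q\le p$ already lists $B(\vec n)$. If it does not, we can extend $q$ to list it, appending a witness to $\rho_q$ in the existential case. So the $g_B$ are Skolem functions.

To check well-foundedness, let $X$ name a subset of $\omega$, and let $U$ be the value of
$$\forall n\,(\forall m\,(mR'n\to m\in X)\to n\in X).$$
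We show by $R$-induction on $a\in D$ that $p\in U$ and $\rho_p(n)=a$ imply $p\in[\![n\in X]\!]$. Let $q\le p$ lie in $[\![mR'n]\!]$. Every $r\le q$ with $m<|\rho_r|$ satisfies $\rho_r(m)\,R\,a$, so $r\in[\![m\in X]\!]$ by induction. By density, $q\in[\![m\in X]\!]$. Since $p\in U$, we get $p\in[\![n\in X]\!]$. By density again, $U\subseteq[\![n\in X]\!]$ for all $n$.

Now (F1) gives $[\![M'\models\theta]\!]=1$. Applying (1) to the empty condition gives $M\models\theta$. ∎

**Lemma 2.** *For every Π₁ sentence $\sigma$ there is a first-order sentence $\theta$ such that IZF proves: $\sigma$ holds if and only if $\theta$ holds in every structure.*

*Proof.* Let $\sigma$ be $\forall\vec x\,\varphi$. Use two binary relations $R$ and $E$. Obtain $\varphi^\circ$ by replacing $x=y$ by $xEy$, replacing atomic $x\in y$ by $\exists z(zRy\wedge xEz)$, and bounding quantifiers by $R$ in place of $\in$. Let $\beta$ be
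$$\forall x,y\,\big(xEy\leftrightarrow(\forall uRx\,\exists vRy\ uEv)\wedge(\forall vRy\,\exists uRx\ uEv)\big),$$
and let $\theta$ be $\beta\to\forall\vec x\,\varphi^\circ$.

In a structure satisfying $\beta$, define the collapse $\pi(x)=\{\pi(u):uRx\}$. Induction on $x$ gives $xEy\leftrightarrow\pi(x)=\pi(y)$. Hence $\varphi^\circ(\vec x)\leftrightarrow\varphi(\pi\vec x)$, so $\sigma$ implies $\theta$. For the converse, apply $\theta$ to the transitive closure of $\{\emptyset,\vec x\}$ with the relations $\in$ and $=$. ∎

## 4. Machines and termination

### Computation on sets

Fix $\theta$. Work in IZF, and let $M$ be a θ-Skolemized structure with domain $\omega$. We use a variant of Normann's set recursion [20]. Rathjen [21] used a related notion to interpret choice over CZF.

The *primitives* are the following finitely many partial operations on $V$. An operation with no arguments is given a dummy argument.

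1. $\mathsf k(x,y)=x$; the ordered pair $\langle x,y\rangle$ and its projections $\mathsf p_0,\mathsf p_1$; $\mathsf S(x)=x\cup\{x\}$; the predecessor $\mathsf{pd}$ on $\omega$; and $\mathsf d(n,x,y)$, which is $x$ for $n=0$ and $y$ for positive $n\in\omega$.
2. Function evaluation $\mathsf{ev}(c,x)=c(x)$; the rank $\mathsf{rk}(x)=\bigcup_{y\in x}\mathsf S(\mathsf{rk}(y))$; and $\Pi,\Sigma,\mathrm W,\mathrm I$.
3. The collapse $\pi$ of the relation $R$ of $M$; the Skolem functions $g_B$; and $\mathsf v_B(\vec n)=\{0:M\models B(\vec n)\}$ for each subformula $B$ of $\theta$.
4. *Tests* $\mathsf t_\varphi$, with domain $\{\vec x:\varphi(\vec x)\}$ and constant value 0. We include tests for "$c$ is a function with domain $a$", for $c(x)=c'(x)$, for $c(x)\in b(x)$, for $c(x)\in w$, and for each $M\models B(\vec x)$. We also include tests for the formulas obtained from these by prefixing one quantifier $\forall x\in a$, possibly vacuous.

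Add two symbols, $\mathsf s$ of arity 3 and $\Lambda$ of arity 2. Number all the symbols, and represent symbol $i$ by the one-term sequence $(i)$. Define the class relation $a\cdot b=c$ inductively as follows.

- If $m+1$ is less than the arity of $i$, then $(i,a_1,\dots,a_m)\cdot b=(i,a_1,\dots,a_m,b)$.
- If $i$ is a primitive $F$ of arity $m+1$, then $(i,a_1,\dots,a_m)\cdot b=F(a_1,\dots,a_m,b)$ whenever this is defined.
- If $x\cdot b=u$, $y\cdot b=v$ and $u\cdot v=c$, then $(\mathsf s,x,y)\cdot b=c$.
- If $f$ is a function with domain $a$ and $b\cdot x=f(x)$ for all $x\in a$, then $(\Lambda,a)\cdot b=f$.

By induction, application is single-valued. We write it by juxtaposition, associating to the left.

Let $\mathcal L$ be the language with equality, partial application, a binary relation $\varepsilon$, the above symbols as constants, and constants $0$ and $\mathsf N$. In $V$, interpret $\varepsilon$ as $\in$ and $\mathsf N$ as $\omega$. The atomic formulas $t=u$ and $t\mathrel\varepsilon u$ assert in particular that all their subterms are defined. Write $t{\downarrow}$ for $t=t$. Write $t\simeq u$ if $t=u$ holds whenever either side is defined. Finally,
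$$\langle\!\langle\varphi(\vec x)\rangle\!\rangle\quad\text{abbreviates the atomic formula}\quad\mathsf t_\varphi\vec x{\downarrow}.$$

### Laws and machines

A *law* is a universally quantified implication $\alpha_1\wedge\dots\wedge\alpha_n\to\alpha$ that IZF proves to hold in $V$ for every such $M$. Here the $\alpha_i$ are atomic, and $\alpha$ is atomic or $\bot$. Examples are
$$\mathsf kxy=x,\qquad \mathsf sxy{\downarrow},\qquad\Lambda a{\downarrow},\qquad \Lambda ab{\downarrow}\wedge x\mathrel\varepsilon a\to\mathsf{ev}(\Lambda ab)x=bx.$$
Further laws express that $\mathsf sxyz\simeq xz(yz)$, that $\mathsf sxy$ determines $x$ and $y$, that $\Lambda a$ determines $a$, and that $\mathsf sxy\ne\Lambda a$.

The arguments below invoke only finitely many laws, depending only on $\theta$. We fix this finite list. To check a step justified by a law, one checks that it is an implication of the displayed form and is true in $V$.

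A *machine* is a set $A$ with an interpretation of $\mathcal L$ that satisfies these laws, has $\varepsilon$ well-founded, and satisfies
$$x\mathrel\varepsilon\mathsf N\to x=0\vee\big(\mathsf{pd}\,x\mathrel\varepsilon\mathsf N\wedge\mathsf{pd}\,x\mathrel\varepsilon x\wedge x=\mathsf S(\mathsf{pd}\,x)\big).\tag{2}$$
Put $\mathrm{El}(a)=\{x\in A:x\mathrel\varepsilon a\}$. By the successor laws, (2) and $\varepsilon$-induction, the map $n\mapsto\bar n=\mathsf S^n0$ is a bijection from $\omega$ onto $\mathrm{El}(\mathsf N)$.

A machine is *exact* if it also satisfies
$$(\forall x\mathrel\varepsilon a\ \ bx{\downarrow})\to\Lambda ab{\downarrow}.$$

**Lemma 3** (IZF). *Let $A_M$ be the least transitive class that contains the constants and is closed under application. Then $A_M$ is an exact machine.*

*Proof.* The closure is reached in $\omega$ steps, so it is a set by Separation and Replacement. The laws and (2) are universal, so they pass from $V$ to $A_M$. Membership is well-founded. Exactness follows from transitivity and Replacement. ∎

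### Safety

In a machine, a pair $(a,b)$ is *defined* if $ab{\downarrow}$. There are two kinds of *compound* pairs, with the following *predecessors*.

- The pair $(\mathsf sxy,b)$ has predecessors $(x,b)$ and $(y,b)$, and also $(xb,yb)$ if both entries are defined.
- The pair $(\Lambda a,b)$ has predecessors $(b,x)$ for all $x\mathrel\varepsilon a$.

The laws make this unambiguous. They also imply that predecessors of defined pairs are defined. In an exact machine, a compound pair whose predecessors are all defined is itself defined.

The *safe* pairs form the least set that contains

- every defined pair, and
- every compound pair all of whose predecessors it contains.

We extend safety to closed terms with parameters in $A$. Constants and parameters are safe. The term $tu$ is safe if $t$ and $u$ are safe and, when both are defined, the pair of their values is safe. Every defined term is safe.

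Define abstraction by $\lambda x.x=\mathsf{skk}$, by $\lambda x.c=\mathsf kc$ for any other variable, constant or parameter $c$, and by $\lambda x.tu=\mathsf s(\lambda x.t)(\lambda x.u)$.

**Lemma 4.** *In every machine:*

1. *$\lambda x.t$ is defined, $(\lambda x.t)a\simeq t[a/x]$, and $(\lambda x.t)a$ is safe if $t[a/x]$ is safe;*
2. *$\Lambda ab$ is safe if $bx$ is safe for all $x\mathrel\varepsilon a$.*

*Proof.* Part 1 is an induction on $t$, using the clause for $\mathsf s$. Part 2 is the clause for $\Lambda$. ∎

The next proposition takes us from ZFC back to IZF. Its Boolean algebra is a form of Friedman's translation [11]. Compare also the sheaf proofs of derived rules in [4].

**Proposition 5.** *Let $t$ be a closed $\mathcal L$-term. If ZFC proves that $t$ is safe in every machine, then IZF proves that $t$ is defined in every exact machine.*

*Proof.* Present machines relationally. Application becomes a ternary relation, constants become unary relations, equality becomes a congruence, and $\varepsilon$ is the distinguished well-founded relation. The conclusion then says that a certain first-order sentence holds in all structures. By Lemma 1, it suffices to treat exact machines presented on $\omega$.

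By Lemma 4 and the hypothesis, ZFC proves:

> (∗) For every machine presented on $\omega$, every $Z\subseteq\omega^2$ closed under the two safety clauses contains all pairs representing $(\lambda z.t,\,0)$.

Well-foundedness is $\Pi^1_1$, and the other conditions in (∗) are arithmetical. So (∗) is $\Pi^1_2$, and ZF proves it by (F2).

Now work in IZF, with an exact machine presented on $\omega$. For $p,q\in\omega^2$, write $q\lhd p$ if $q$ represents a predecessor of the pair represented by $p$. Let $\le$ be the reflexive transitive closure of $\lhd$. The set $\Delta$ of defined pairs is downward closed.

On the complete Heyting algebra of downward closed subsets of $\omega^2$, consider the operator
$$j(U)=(U\Rightarrow\Delta)\Rightarrow\Delta.$$
Its fixed points form a complete Boolean algebra $\mathbb B$, possibly trivial, with bottom element $\Delta$. Put $b_p=j(\{q:q\le p\})$. Then
$$b_p=0\iff p\in\Delta.\tag{3}$$
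We claim also that
$$b_p\le\bigvee_{q\lhd p}b_q\qquad\text{for compound }p.\tag{4}$$
Let $U=\{r:\exists q\lhd p\ \ r\le q\}$. It suffices to show $p\in j(U)$. So let $p'\le p$ lie in $U\Rightarrow\Delta$. Either $p'\in U$ or $p'=p$. In the first case $p'\in\Delta$. In the second case all predecessors of $p$ lie in $\Delta$, so $p\in\Delta$ by exactness. This proves (4).

For a proposition $\chi$, put $\iota(\chi)=\bigvee\{1:\chi\}\in\mathbb B$. Copy the machine into $V^{\mathbb B}$ by giving each atomic relational statement $\chi$ the value $\iota(\chi)$. The map $\iota$ preserves finite meets and all joins. Hence $[\![\chi]\!]=\iota(\chi)$ for every $\chi$ built from atomic formulas by $\top,\bot,\wedge,\vee,\exists$.

The notions "defined", "compound" and $\lhd$ are expressed by such formulas. All machine axioms other than well-foundedness are universally quantified implications between such formulas, so they hold in the copy. Well-foundedness holds too. Indeed, if $u$ is the value of "$X$ is $\varepsilon$-progressive", then
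$$u\wedge\bigwedge_{m\mathrel\varepsilon n}[\![m\in X]\!]\le[\![n\in X]\!],$$
so $u\le[\![n\in X]\!]$ for all $n$ by $\varepsilon$-induction. Thus the copy is a machine, though it need not be exact.

Define $Z\subseteq\omega^2$ in $V^{\mathbb B}$ by $[\![p\in Z]\!]=\neg b_p$. By (3), $Z$ contains the defined pairs. By (4), $\bigwedge_{q\lhd p}\neg b_q\le\neg b_p$ for compound $p$, so $Z$ satisfies the second safety clause.

By (F1), (∗) holds in $V^{\mathbb B}$. Hence $\neg b_p=1$ for any $p$ representing $(\lambda z.t,0)$. By (3), $(\lambda z.t)0$ is defined in the original machine, and so is $t$. ∎

## 5. Realizability with safe failure

In §§5–6 we work in ZFC, with an arbitrary machine $A$. We use McCarty's names [18], but allow realizers to fail. For general frameworks of realizability with such effects, see [7].

For $p\subseteq A$, write
$$t\rhd p\quad\text{if $t$ is safe and, if $t$ is defined, its value lies in $p$.}$$
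The following rules come from the definitions and Lemma 4.

- **Application.** If $t\rhd p$, $u\rhd q$, and $ab\rhd r$ for all $a\in p$ and $b\in q$, then $tu\rhd r$.
- **Sequencing.** If $u\rhd p$ and $t[a/x]\rhd q$ for all $a\in p$, then $(\lambda x.t)u\rhd q$.
- **Families.** For a nonempty family $(p_i)$, we have $t\rhd\bigcap p_i$ iff $t\rhd p_i$ for all $i$, and $t\rhd\bigcup p_i$ iff $t\rhd p_i$ for some $i$. Also, $t\rhd\emptyset$ implies $t\rhd p$.
- **Cases.** The term $\mathsf d\,\bar n\,(\lambda z.t)(\lambda z.u)\,0$ satisfies every $\rhd$-assertion that $t$ does if $n=0$, and every one that $u$ does if $n>0$.
- **Recursion.** Given $t(f,x)$, put $w=\lambda z.\lambda x.t(zz,x)$ and $F=ww$. Then $F$ is defined, $Fa\simeq t(F,a)$, and $Fa$ is safe if $t(F,a)$ is.

For $p,q\subseteq A$, define
$$p\wedge q=\{\langle a,b\rangle:a\in p,\ b\in q\},\qquad p\vee q=(\{0\}\wedge p)\cup(\{\bar1\}\wedge q),$$
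$$p\to q=\{a:\forall b\in p\ \ ab\rhd q\}.$$
Here $\langle a,b\rangle$ is the pairing of the machine. For a statement $\chi$, let $[\chi]$ be $\{0\}$ if $\chi$ holds and $\emptyset$ otherwise.

A *name* is, recursively, a set of pairs $(a,z)$ with $a\in A$ and $z$ a name. Formulas with names as parameters receive values $\|\varphi\|\subseteq A$. Connectives are interpreted as above, and $\bot$ by $\emptyset$. The quantifiers $\forall$ and $\exists$ are intersection and union over all names. The atomic values are defined by recursion:
$$\|x\in y\|=\bigcup_{(a,z)\in y}\{a\}\wedge\|x=z\|,$$
$$\|x=y\|=\Big(\bigcap_{(a,z)\in x}\{a\}\to\|z\in y\|\Big)\wedge\Big(\bigcap_{(a,z)\in y}\{a\}\to\|z\in x\|\Big).$$

Call $\varphi$ *realized* if there is a closed $\mathcal L$-term $t$ for which ZFC proves $t\rhd\|\varphi\|$. **The term must be independent of the machine, the parameters and all auxiliary choices.** We use the same word for subsets of $A$ depending on parameters. Write $p\equiv q$ if $p\to q$ and $q\to p$ are realized.

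**Lemma 6.** *The realized formulas are closed under intuitionistic deduction and include the axioms of IZF.*

*Proof.* By induction on natural deduction proofs, a derivation of $\varphi$ from $\varphi_1,\dots,\varphi_n$ yields a term $t$ with $t(\vec a)\rhd\|\varphi\|$ whenever $a_i\in\|\varphi_i\|$. Implication uses abstraction and application. Conjunction uses pairing, and disjunction uses cases and sequencing. The rules for $\forall$, $\bot$ and $\exists$-introduction leave the term unchanged. The rule of $\exists$-elimination is sequencing.

For equality we argue as in [10]. Introduce an auxiliary predicate $\eta$ with $\|z\mathrel\eta x\|=\{a:(a,z)\in x\}$. Induction along $\eta$ is realized by a term $F$ with $Fr\simeq r(\lambda a.Fr)$, as one checks by induction on names. By definition, the following are realized:
$$x\in y\leftrightarrow\exists z\mathrel\eta y\ (x=z),\qquad x=y\leftrightarrow(\forall z\mathrel\eta x\ \ z\in y)\wedge(\forall z\mathrel\eta y\ \ z\in x).$$
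From these, $\eta$-induction proves that $=$ is an equivalence relation and a congruence for $\in$. Extensionality and ∈-Induction follow. For formulas without $\eta$ we also obtain
$$\|\forall z\in x\,\varphi\|\equiv\bigcap_{(a,z)\in x}\{a\}\to\|\varphi(z)\|,\qquad\|\exists z\in x\,\varphi\|\equiv\bigcup_{(a,z)\in x}\{a\}\wedge\|\varphi(z)\|.\tag{5}$$

By (5), the remaining axioms have the following witnesses. For Pairing, Union and Powerset, a superset of the required set suffices.

- *Pairing:* $\{(0,x),(\bar1,y)\}$.
- *Union:* $\{(0,z):z\in\operatorname{ran}y,\ y\in\operatorname{ran}x\}$.
- *Separation:* $\{(\langle a,b\rangle,z):(a,z)\in x,\ b\in\|\varphi(z)\|\}$.
- *Powerset:* $\{(0,y):y\subseteq A\times\operatorname{ran}x\}$. It is realized that any subset $y$ of $x$ equals the Separation name for $\{z\in x:z\in y\}$, and that name has this form.
- *Collection:* $\{0\}\times Y$, where $Y$ is a set of names with $\|\exists y\,\varphi(z,y)\|=\bigcup_{y\in Y}\|\varphi(z,y)\|$ for all $z\in\operatorname{ran}x$.
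- *Infinity:* $\dot\omega=\{(\bar n,\dot n):n\in\omega\}$, where $\dot n=\{(\bar m,\dot m):m<n\}$. A realizer saying that the name for $n+1$ is $\dot n\cup\{\dot n\}$ can be computed from $\bar n$, since a program decides equality of numerals. ∎

Iterating the Pairing name gives a name $\mathrm{op}(x,y)$ that is realized to be the ordered pair of $x$ and $y$.

### Verifying equality of ordinals

For an ordinal $\alpha$, put $\check\alpha=\{(0,\check\xi):\xi<\alpha\}$. Because realizers may fail, $\|\check\alpha=\check\beta\|$ can be nonempty when $\alpha\ne\beta$. The failure may appear only after arbitrarily many applications of the realizer. We use $\Lambda$ to perform all these applications at once.

**Lemma 7.** *For infinite ordinals $\alpha$ and $\beta$, we have $\|\check\alpha=\check\beta\|\equiv[\alpha=\beta]$.*

*Proof.* From right to left, use reflexivity.

For the converse, put $c(r)=\mathsf p_1(\mathsf p_0r0)$. By the atomic clauses,
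$$r\in\|\check\gamma=\check\delta\|\ \text{ and }\ \xi<\gamma\quad\Longrightarrow\quad c(r)\rhd\bigcup_{\zeta<\delta}\|\check\xi=\check\zeta\|.\tag{6}$$
Note that the term $c(r)$ does not depend on $\xi$.

Let $X$ be the set of those $r$ such that, for every $k<\omega$, there are $\gamma\ge k$ and $\delta$ with $r\in\|\check\gamma=\check\delta\|$. By (6), $r\in X$ implies $c(r)\rhd X$. By recursion and cases, obtain $J$ with $Jr0\simeq r$ and $Jr\,\overline{n+1}\simeq c(Jr\bar n)$. Induction on $n$ gives $Jr\bar n\rhd X$ for all $r\in X$.

Let $r\in\|\check\alpha=\check\beta\|$. Since $\alpha$ is infinite, $r\in X$. By Lemma 4, the term
$$e(r)=\Lambda\,\mathsf N\,(\lambda n.Jrn)$$
is safe. Suppose it is defined. Then every $r_n=Jr\bar n$ is defined, and $r_{n+1}=c(r_n)$.

We show by induction on $\gamma$, for all $n$ and $\delta$, that $r_n\in\|\check\gamma=\check\delta\|$ implies $\gamma\le\delta$. For each $\xi<\gamma$, (6) gives $\zeta<\delta$ with $r_{n+1}\in\|\check\xi=\check\zeta\|$. By induction $\xi\le\zeta<\delta$. Hence $\gamma\le\delta$.

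In particular, if $e(r)$ is defined then $\alpha\le\beta$. Thus $(\lambda z.0)\,e(r)\rhd[\alpha\le\beta]$. Apply the same procedure to $\langle\mathsf p_1r,\mathsf p_0r\rangle\in\|\check\beta=\check\alpha\|$, and sequence the two computations. ∎

### Presentation and dependent choice

Let $I$ be any set and $\nu:I\to A$ any map. Using choice, fix an injection $i\mapsto i^*$ from $I$ into the names $\check\alpha$ with $\alpha$ infinite. Put
$$\widehat I=\{(\nu(i),i^*):i\in I\}.$$

**Lemma 8.** *The statement "$\widehat I$ is a base" is realized. So are PAx and all instances of RDC.*

*Proof.* For any family of names $(y_i)_{i\in I}$, consider
$$f=\{(\nu(i),\mathrm{op}(i^*,y_i)):i\in I\}.\tag{7}$$
By (5), it is realized that $f$ is a relation with domain $\widehat I$. It is also realized that $f$ is single-valued. Indeed, Lemma 7 leads from $\|i^*=k^*\|$ to $[i=k]$, and reflexivity leads from $[i=k]$ to $\|y_i=y_k\|$. A realizer of $f(i^*)=y_i$ can be computed from $\nu(i)$. None of these terms depends on the family.

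*Bases.* By (5), a realizer of $\forall x\in\widehat I\,\exists y\,\varphi(x,y)$ provides $r$ such that $r\,\nu(i)\rhd\bigcup_y\|\varphi(i^*,y)\|$ for all $i$. Choose $y_i$ with $r\,\nu(i)\rhd\|\varphi(i^*,y_i)\|$. Then (7) names a choice function, with a realizer computed from $r$.

*PAx.* Given a name $x$, take $I=x$. For $i=(a,z)$, put $\nu(i)=a$ and $y_i=z$. Then (7) is realized to map the base $\widehat I$ onto $x$.

*RDC.* Let $r\in\|\forall x(\psi(x)\to\exists y(\psi(y)\wedge\varphi(x,y)))\|$ and $a\in\|\psi(x_0)\|$. Define $G$ from $r$ and $a$ by the recursion $G0\simeq a$ and $G\,\overline{n+1}\simeq\mathsf p_0(r(G\bar n))$. By dependent choice in ZFC, select names $x_1,x_2,\dots$ such that
$$G\bar n\rhd\|\psi(x_n)\|,\qquad r(G\bar n)\rhd\|\psi(x_{n+1})\wedge\varphi(x_n,x_{n+1})\|.$$
The rule for families permits each selection, even when $r(G\bar n)$ is undefined.

Take $f=\{(\bar n,\mathrm{op}(\dot n,x_n)):n\in\omega\}$. To realize that $f$ is single-valued, compare the given numerals $\bar m$ and $\bar n$. If they agree, use reflexivity. Otherwise we can compute a realizer of $\dot m\in\dot n$ or of $\dot n\in\dot m$, and hence of $\dot m\ne\dot n$. Finally, $\mathsf p_1(r(G\bar n))$ supplies the realizer of $\varphi(x_n,x_{n+1})$. ∎

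## 6. The machine inside the model

Write $\mathrm{Fn}(c,a)$ for $\langle\!\langle c\text{ is a function with domain }a\rangle\!\rangle$, and write $c[x]$ for $\mathsf{ev}\,c\,x$. Call a machine $A$ *rich* if it has the following three properties.

- **(R1)** Every $\mathrm{El}(a)$ is a base.
- **(R2)** For every function $f:\mathrm{El}(a)\to A$ there is $c$ with $\mathrm{Fn}(c,a)$ and $c[x]=f(x)$ for all $x\mathrel\varepsilon a$.
- **(R3)** $(\forall x\mathrel\varepsilon a\ \langle\!\langle\varphi(x,\vec y)\rangle\!\rangle)\to\langle\!\langle\forall x\in a\,\varphi(x,\vec y)\rangle\!\rangle$, whenever both tests are primitives.

Apply the construction of $\widehat I$ to $I=A$ and $\nu=\mathrm{id}$, obtaining $\widehat A=\{(a,a^*):a\in A\}$. Interpret each constant $c$ by $c^*$. Interpret $\varepsilon$ by the restriction to $\widehat A$ of the relation named by $\{(0,\mathrm{op}(a^*,b^*)):a\mathrel\varepsilon b\}$. Treat the graph of application in the same way.

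**Lemma 9.** *The statement "$\widehat A$ is a rich machine" is realized.*

*Proof.* By Lemma 7,
$$\|a^*=b^*\|\equiv[a=b],\qquad\|a^*\mathrel\varepsilon b^*\|\equiv[a\mathrel\varepsilon b],\qquad\|a^*b^*=c^*\|\equiv[ab=c].$$
By (5), a universal quantifier over $\widehat A$ supplies the element $a$ as input to the realizer, and an existential quantifier requires it as output.

Consequently, given $\vec a$, we can pass uniformly in both directions between $\|\alpha(\vec a^{\,*})\|$ and $[\alpha(\vec a)]$, for any atomic $\mathcal L$-formula $\alpha$. For the direction from right to left, note that if $\alpha(\vec a)$ holds then all its subterms are defined, so their values can be computed safely.

*Machine axioms.* By the preceding remarks, the laws and the single-valuedness of application are realized. Axiom (2) is realized using $\mathsf d$.

For well-foundedness, put $X_a=\|a^*\in X\|$. A realizer of the progressiveness of $X$ provides $r$ such that $rah\rhd X_a$ whenever $h\in\bigcap_b(\{b\}\to([b\mathrel\varepsilon a]\to X_b))$. Define $F$ by the recursion $Fa\simeq ra(\lambda b.\lambda z.Fb)$. Then $Fa\rhd X_a$ for all $a$, by $\varepsilon$-induction.

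*(R1).* It is realized that $\mathrm{El}(a^*)$ equals $\{(x,x^*):x\mathrel\varepsilon a\}$. Apply Lemma 8 to this name.

*(R2).* From a realizer of the hypothesis we obtain $b$ such that
$$bx\rhd\bigcup_{y\in A}\{y\}\wedge\|f(x^*)=y^*\|\qquad\text{for all }x\mathrel\varepsilon a.$$
The term $\Lambda a(\lambda x.\mathsf p_0(bx))$ is safe by Lemma 4. Suppose it has a value $c$. The laws give $\mathrm{Fn}(c,a)$ and $c[x]=\mathsf p_0(bx)$ for all $x\mathrel\varepsilon a$. Then $\mathsf p_1(bx)\in\|f(x^*)=(c[x])^*\|$. So $c$ and $b$ provide a realizer of the conclusion, and sequencing finishes the argument.

*(R3).* We are given $a$, $\vec y$, and $b$ such that $bx\rhd[\langle\!\langle\varphi(x,\vec y)\rangle\!\rangle]$ for all $x\mathrel\varepsilon a$. Put
$$e=\lambda x.\big((\lambda z.\mathsf t_\varphi x\vec y)(bx)\big).$$
By sequencing, $ex$ is safe for every $x\mathrel\varepsilon a$. Hence $\Lambda ae$ is safe. The implication
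$$\Lambda ae{\downarrow}\to\langle\!\langle\forall x\in a\,\varphi(x,\vec y)\rangle\!\rangle$$
is a law in the variables $a,b,\vec y$. Indeed, in $V$ its hypothesis implies that the test succeeds at every $x\in a$. Therefore $(\lambda z.0)(\Lambda ae)\rhd[\langle\!\langle\forall x\in a\,\varphi\rangle\!\rangle]$. ∎

## 7. Consequences of richness

This section takes place in IZF. By Lemmas 6 and 9, its results apply inside the realizability model.

Let $A$ be a rich machine. Then
$$c\mapsto(x\mapsto c[x])\ \text{ is a bijection from }\{c:\mathrm{Fn}(c,a)\}\text{ onto }A^{\mathrm{El}(a)}.\tag{8}$$
The map is well defined by a law and surjective by (R2). For injectivity, suppose $c[x]=c'[x]$ for all $x\mathrel\varepsilon a$. A law gives $\langle\!\langle c(x)=c'(x)\rangle\!\rangle$ for these $x$. Then (R3) gives $\langle\!\langle\forall x\in a\ c(x)=c'(x)\rangle\!\rangle$, and another law gives $c=c'$.

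**Lemma 10.** *If a rich machine exists, then ΠΣWI-AC holds.*

*Proof.* Let $\mathcal S$ be the class of sets in bijection with some $\mathrm{El}(a)$. Its members are bases by (R1). It suffices to show that $\mathcal S$ satisfies the closure conditions defining the ΠΣWI-sets.

We have $\omega\cong\mathrm{El}(\mathsf N)$. The laws give $z\mathrel\varepsilon\mathrm Ixy\leftrightarrow z=0\wedge x=y$, which yields closure under $\mathrm I$.

Let $X\in\mathcal S$ and $F:X\to\mathcal S$. We may assume $X=\mathrm{El}(a)$. By (R1), choose for each $x\in X$ an element $b_x\in A$ and a bijection $F(x)\cong\mathrm{El}(b_x)$. By (R2), there is $b$ with $\mathrm{Fn}(b,a)$ and $b[x]=b_x$. So we may assume $F(x)=\mathrm{El}(b[x])$.

By the laws, $\Sigma ab$, $\Pi ab$ and $w=\mathrm Wab$ are defined. Moreover,
$$\begin{aligned}
z\mathrel\varepsilon\Sigma ab&\iff z=\langle x,y\rangle\text{ for some }x\mathrel\varepsilon a\text{ and }y\mathrel\varepsilon b[x],\\
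c\mathrel\varepsilon\Pi ab&\iff\mathrm{Fn}(c,a)\text{ and }\forall x\mathrel\varepsilon a\ \ c[x]\mathrel\varepsilon b[x],\\
z\mathrel\varepsilon w&\iff z=\langle x,c\rangle\text{ for some }x\mathrel\varepsilon a\text{ and }c\text{ with }\mathrm{Fn}(c,b[x])\text{ and }\forall y\mathrel\varepsilon b[x]\ \ c[y]\mathrel\varepsilon w.
\end{aligned}$$
The forward implications follow from laws, with the projections supplying the witnesses. The first backward implication is a law. The other two follow from laws and (R3), applied to $c(x)\in b(x)$ and to $c(y)\in w$ respectively.

Together with (8), the first two equivalences give $\Sigma(X,F)\in\mathcal S$ and $\Pi(X,F)\in\mathcal S$. The third gives a bijection
$$\sup:\sum_{x\in X}\mathrm{El}(w)^{F(x)}\to\mathrm{El}(w).$$
Define $h:\mathrm W(X,F)\to\mathrm{El}(w)$ recursively by $h(\langle x,f\rangle)=\sup(x,h\circ f)$. It is injective by induction on $\mathrm W(X,F)$.

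For $z=\langle x,c\rangle\mathrel\varepsilon w$ and $y\mathrel\varepsilon b[x]$, a law gives $\mathsf{rk}(c[y])\mathrel\varepsilon\mathsf{rk}\,z$. So we may prove surjectivity by $\varepsilon$-induction on $\mathsf{rk}\,z$. If every $c[y]$ lies in the range of $h$, then $z=h(\langle x,\ y\mapsto h^{-1}(c[y])\rangle)$. Thus $\mathrm W(X,F)\in\mathcal S$.

Finally, each $n\in\omega$ is in bijection with $\sum_{m\in\omega}\mathrm I(\chi(m),0)$, where $\chi(m)$ is $0$ for $m<n$ and $1$ otherwise. ∎

Abbreviate $\langle\!\langle M\models B(\vec x)\rangle\!\rangle$ to $\langle\!\langle B(\vec x)\rangle\!\rangle$. This is an atomic $\mathcal L$-formula, so it makes sense in any machine. Let $M_A$ have domain $\mathrm{El}(\mathsf N)$, with each relation symbol $P$ interpreted by $\langle\!\langle P(\vec x)\rangle\!\rangle$.

**Lemma 11.** *If $A$ is rich, then $M_A$ is a structure. For every subformula $B$ of $\theta$ and all $\vec x\mathrel\varepsilon\mathsf N$,*
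$$M_A\models B(\vec x)\iff\langle\!\langle B(\vec x)\rangle\!\rangle.$$

*Proof.* The domain contains $0$. The laws $x\mathrel\varepsilon\mathsf N\to\pi x{\downarrow}$ and $\langle\!\langle xRy\rangle\!\rangle\to\pi x\mathrel\varepsilon\pi y$ show that the relation $R$ of $M_A$ is well-founded. It remains to show that $\langle\!\langle\cdot\rangle\!\rangle$ commutes with the logical operations. Atomic formulas, $\bot$ and $\wedge$ are handled by laws.

*Existential formulas.* Let $B$ be $\exists y\,C$. Laws say that $\langle\!\langle B(\vec x)\rangle\!\rangle$ implies $g_B\vec x\mathrel\varepsilon\mathsf N$ and $\langle\!\langle C(\vec x,g_B\vec x)\rangle\!\rangle$. Conversely, $y\mathrel\varepsilon\mathsf N\wedge\langle\!\langle C(\vec x,y)\rangle\!\rangle\to\langle\!\langle B(\vec x)\rangle\!\rangle$ is a law.

*Disjunctions.* Let $B$ be $C_0\vee C_1$. If $\langle\!\langle B\rangle\!\rangle$ holds, then $g_B\vec x\mathrel\varepsilon\mathsf N$. By (2), this element is zero or a successor. Laws then give $\langle\!\langle C_0\rangle\!\rangle$ or $\langle\!\langle C_1\rangle\!\rangle$ respectively. The converse consists of two laws.

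*Universal formulas.* Instantiation is a law. The converse follows from (R3) with $a=\mathsf N$, and a law.

*Implications.* Modus ponens is a law. Conversely, assume $\langle\!\langle C\rangle\!\rangle\to\langle\!\langle C'\rangle\!\rangle$, and put $a=\mathsf v_C\vec x$. By a law, $z\mathrel\varepsilon a$ implies $\langle\!\langle C\rangle\!\rangle$, and hence $\langle\!\langle C'\rangle\!\rangle$. By (R3), $\langle\!\langle\forall z\in a\ M\models C'\rangle\!\rangle$ holds. Since $a=\mathsf v_C\vec x$, a law gives $\langle\!\langle C\to C'\rangle\!\rangle$. ∎

## 8. Proofs of the main results

**Proof of Theorem A.** Let $T\vdash\sigma$, with $\sigma$ a Π₁ sentence. Take $\theta$ from Lemma 2, and form the primitives and laws for $\theta$. Then $T$ proves that $\theta$ holds in every structure. By Lemma 11, $T$ proves that every rich machine satisfies $\langle\!\langle\theta\rangle\!\rangle$. This is the formula $\mathsf t\,0{\downarrow}$, where $\mathsf t$ is the test for $M\models\theta$ and $0$ is its dummy argument.

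By Lemmas 6, 8 and 9, the axioms of $\mathrm{IZF}+\mathrm{RDC}+\mathrm{PAx}$ are realized, together with "$\widehat A$ is a rich machine". By Lemma 10, ΠΣWI-AC is realized too. Hence there is a closed term $u$ such that ZFC proves, for every machine,
$$u\rhd[\mathsf t\,0{\downarrow}].$$
By sequencing, ZFC proves that $(\lambda z.\mathsf t\,0)u$ is safe in every machine. By Proposition 5, IZF proves that this term is defined in every exact machine.

Now argue in IZF. Let $M$ be a θ-Skolemized structure with domain $\omega$. By Lemma 3, the term is defined in $A_M$. So $\mathsf t\,0$ is defined in $V$, which means that $M\models\theta$.

By Lemma 1, IZF proves that $\theta$ holds in every structure. By Lemma 2, IZF proves $\sigma$. ∎

**Proof of Theorem B.** Finite types are ΠΣWI-sets. So $T$ proves $\exists F\,\psi(F)$, where $\psi(F)$ is the ∃-free formula $\forall x\,\varphi(x,F(x))$.

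Repeat the construction without $M$ and the primitives that refer to it. Add constants $\mathsf N_\rho$ denoting $X_\rho$, for the types occurring in $\psi$ and their subtypes. For each subformula $\chi$ of $\psi$, add the primitive $\mathsf v_\chi(\vec x)=\{0:\chi(\vec x)\}$, a test for $\chi$, and tests for its bounded universal quantifications. Add also a test for $\exists F\,\psi$. Sections 4–6 and Lemma 10 are unaffected.

In a rich machine, the laws and (R3) give
$$c\mathrel\varepsilon\mathsf N_{\rho\to\rho'}\iff\mathrm{Fn}(c,\mathsf N_\rho)\wedge\forall x\mathrel\varepsilon\mathsf N_\rho\ \ c[x]\mathrel\varepsilon\mathsf N_{\rho'}.$$
By (8) and induction on types, there are bijections $X_\rho\cong\mathrm{El}(\mathsf N_\rho)$ preserving zero, successor and application. Under these bijections, each subformula $\chi$ is equivalent to $\langle\!\langle\chi\rangle\!\rangle$. For equations this follows from laws. The inductive steps are the cases $\wedge$, $\forall$ and $\to$ of Lemma 11, which use no Skolem functions.

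A witness $F$ therefore gives $c\mathrel\varepsilon\mathsf N_{\sigma\to\tau}$ with $\langle\!\langle\psi(c)\rangle\!\rangle$, and a law gives $\langle\!\langle\exists F\,\psi\rangle\!\rangle$. As in the proof of Theorem A, IZF then proves that this test succeeds in $V$. ∎

**Proof of Proposition C.** For $i<2$, let $U_i=\{n:\{n\}(n)=i\}$, where $\{n\}$ is the $n$-th partial recursive function. Let $\sigma$ say that every function $\omega\to2$ is recursive and that $\forall n\,(n\notin U_0\vee n\notin U_1)$. This is equivalent to a Π₁ sentence.

Assume $\sigma$ and countable choice. There is $f:\omega\to2$ with $n\notin U_{f(n)}$ for all $n$. If $f=\{e\}$, then $e\in U_{f(e)}$, a contradiction.

On the other hand, Chen and Rathjen [6] give a realizability interpretation of IZF that validates both Church's thesis with uniqueness and the lesser limited principle of omniscience. These imply the two conjuncts of $\sigma$. So IZF does not refute $\sigma$. ∎

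**Remark: $T$ proves REA.** REA says that every set is contained in a regular set. A transitive set $Y$ is regular if, whenever $x\in Y$ and $Q$ is a relation with $\forall u\in x\,\exists v\in Y\ uQv$, some $y\in Y$ satisfies $\forall u\in x\,\exists v\in y\ uQv$ and $\forall v\in y\,\exists u\in x\ uQv$.

The argument is standard. Given a transitive set $a$, use PAx and Collection to find a set $\mathcal B$ of bases such that each element of $a$ is the image of a member of $\mathcal B$. On $W=\mathrm W(\mathcal B,\mathrm{id})$, define $h(\langle B,f\rangle)=\operatorname{ran}(h\circ f)$. The range $Y$ of $h$ is transitive. For $B\in\mathcal B$, every total relation from $B$ to $Y$ contains a function $h\circ f$ with $f:B\to W$, and the range of this function belongs to $Y$. Since each element of $Y$ is the image of such a $B$, the set $Y$ is regular. The same observation and ∈-induction give $a\subseteq Y$.

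Theorem A therefore also eliminates REA from proofs of Π₁ sentences.
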